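\documentclass[aps,11pt,prd]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\U}{{\rm U}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\erfc}{{\rm erfc}}
\newcommand{\R}{{\cal R}}

\begin{document}

\title{On the Mass Bounds in Anomaly-Free Dark Matter Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gauge theories in which a Majorana dark matter particle is one of the fermions that cancel the anomalies of a new $\U(1)$, broken by a single scalar. Scans of models with local baryon or lepton number allow dark matter masses up to 34 TeV. We show that the anomaly requires a minimum number of Yukawa couplings and a minimum width for the new gauge boson. With partial-wave unitarity, this lowers the limit to 15 TeV for baryon number with any fermion content, and to 12 TeV for the lepton number models. Both limits are optimal to about 10\%. For an arbitrary anomalous symmetry with vector couplings to quarks and leptons the limit is 16 TeV. Like the scans, these results assume tree-level freeze-out, no coannihilation, and a new Higgs boson lighter than the dark matter. For any Higgs mass we obtain 29 TeV for the dark matter and 44 TeV for the gauge boson, and we show that the known 28 TeV limit on the latter can be exceeded. We also give sharp lower and upper limits on the one-loop gamma line flux in terms of the symmetry breaking scale.
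\end{abstract}
\maketitle

\section{INTRODUCTION}

We still do not know which particle, if any, makes up the dark matter (DM). If it is a thermal relic, unitarity limits its mass to the order of 100 TeV~\cite{GK}. This is too high to guide experiments, but a definite theory can give a much lower value.

Theories with local baryon or lepton number~\cite{DFW,FOP,FP24} are a good example. They need new fermions to cancel their anomalies, and the lightest of these can be a stable Majorana singlet $\chi$. Its mass, $M_\chi=\lambda_\chi v$, comes from the same expectation value $v$ as the mass of the new gauge boson. Fileviez P\'erez, Golias, Li, Murgui and Plascencia~\cite{source} scanned two $\U(1)_B$ models with the new Higgs mass fixed at 500 GeV. Imposing $\Omega_{\rm DM}h^2\le0.12$, $g_B\le\sqrt{2\pi}/3$ and $\lambda_\chi<2\sqrt\pi$, they found
\begin{equation}
M_\chi\lesssim34\ {\rm TeV},\qquad M_{Z_B}\lesssim28\ {\rm TeV}.
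\label{old}
\end{equation}
The corresponding limits for $\U(1)_L$ are 34 and 21 TeV~\cite{lepton,EDM}. The recent study of a smaller model in Ref.~\cite{DFG} also limits $\lambda_\chi$ independently of the other Yukawa couplings.

Partial-wave unitarity has been applied to $Z'$ models of DM in Refs.~\cite{ESW,KSSV}. Ref.~\cite{ESW} obtained 9 TeV for one gauge portal model after removing fine-tuned regions. For Dirac DM in $\U(1)_B$, Ref.~\cite{DF} gave an analytic limit that depends on a free charge. We are not aware of a limit of this kind that holds for every solution of the anomaly conditions and includes the resonances.

Here we derive such a limit. The fermions that cancel the anomaly are all heavier than $\chi$, and at least six Weyl fields must take their mass from one scalar. Their Yukawa couplings therefore add in a single partial wave, as those of heavy quarks do in the Standard Model (SM)~\cite{CFH}. This restricts annihilation away from the $Z'$ resonance. The anomaly also prevents the couplings of the $Z'$ to SM fermions from being small compared with its coupling to $\chi$, which restricts annihilation on the resonance. Together these facts reduce the DM limit in Eq.~\eqref{old} by more than a factor of two. The results are collected in Table~\ref{tab:bounds}, and all of them follow from closed expressions.

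Section~\ref{sec:anom} derives the consequences of anomaly cancellation, and Section~\ref{sec:dm} turns them into mass bounds. Gamma lines are treated in Section~\ref{sec:lines}. Section~\ref{sec:sum} reviews the results and their limitations.

\section{ANOMALY CANCELLATION AND THE NEW FERMIONS}
\label{sec:anom}

With three right-handed neutrinos and counting colors, the SM has 24 Dirac fermions $f$. We consider all extensions by a local $\U(1)_X$ with the following properties.

\begin{itemize}
\item Both chiralities of $f$ have the same charge $X_f$, and the Higgs doublet $H$ is neutral. The electroweak anomaly ${\cal A}=\Tr\,XT_3^2=\frac14\sum_fX_f$ is nonzero, and we take it positive. Baryon number and lepton number both have ${\cal A}=3/2$.

\item The symmetry is broken by one SM singlet $S$ of charge $q>0$, with $\langle S\rangle=v/\sqrt2$.

\item The gauge and gravitational anomalies are canceled by any finite set of new massive fermions, in any representations. Their mass matrix is ${\cal M}=m_0+m_++m_-$, where $m_0$ is a bare mass and $m_+$, $m_-$ come from Yukawa couplings to $S^*$ and $S$.

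\item The lightest new fermion is a stable Majorana singlet $\chi$ of charge $\pm q/2$. As in Ref.~\cite{source}, we neglect its mixing with other fermions, the couplings of the new fermions to $H$, and kinetic mixing.
\end{itemize}

Table~\ref{tab:models} lists three examples. After a rescaling of their charges they cancel the anomalies of any such $X$.

\begin{table}[h]
\begin{tabular}{|l|l|c|c|}\hline
Model & New fermions & $k$ & $N$\\\hline\hline
I~\cite{DFW} & Dirac doublet $\Psi$, charged Dirac singlet $\eta$, two neutral singlets & 1 & 8\\
II~\cite{FOP} & Dirac doublet $\Psi$, Majorana triplet $\Sigma$, one neutral singlet & 1 & 8\\
III~\cite{FP24} & charged Dirac singlet $\eta$, Majorana triplet $\Sigma$, one neutral singlet & 2 & 6\\\hline
\end{tabular}
\caption{Known models, with the integers $k$ and $N$ defined in the text. Model III also has an inert scalar, which plays no role here.}
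\label{tab:models}
\end{table}

We claim that in every theory of this class there is a positive integer $k$ such that
\begin{equation}
q=\frac{2{\cal A}}{k},\qquad \sum_fX_f^2\ge\frac{k^2q^2}{6},
\label{charge}
\end{equation}
and that, with $\|m\|^2=\Tr\,m^\dagger m$ summed over Weyl components,
\begin{equation}
\|m_+\|^2+\|m_-\|^2\ge NM_\chi^2,\qquad N\ge6,\qquad N\ge8\ \text{ for odd }k.
\label{count}
\end{equation}
The quantization of $q$ is the usual discrete anomaly condition~\cite{IR}. In the models of Table~\ref{tab:models}, $N$ is the number of new Weyl fields and Eq.~\eqref{count} is immediate. The following argument shows that bare masses and mixing cannot evade it.

\emph{An index.} Let $V_{R,x}$ be the flavor space of new left-handed multiplets with SM representation $R$ and charge $x$, and let $n_{R,x}$ be its dimension. Put $W_{R,x}=V^*_{\bar R,-x}$. Then $m_0$ maps $V_{R,x}$ to $W_{R,x}$, and $m_\pm$ maps it to $W_{R,x\mp q}$. For real $b$ define
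\begin{equation}
d_{R,b}=\sum_{j\ge0}\left(n_{R,x_j}-n_{\bar R,-x_j}\right),\qquad x_j=b+\left(j+\tfrac12\right)q .
\end{equation}
Since ${\cal M}$ is invertible, the same sum over all integers $j$ vanishes. Hence only finitely many $d_{R,b}$ are nonzero, and $d_{\bar R,-b}=d_{R,b}$. We define $N=\sum_{R,b}|d_{R,b}|\dim R$.

Suppose that $d_{R,b}>0$. Restrict ${\cal M}$ to $\bigoplus_{j\ge0}V_{R,x_j}$ and project the image onto $\bigoplus_{j\ge0}W_{R,x_j}$. This map has a kernel of dimension at least $d_{R,b}$. A vector $\xi$ in the kernel satisfies ${\cal M}\xi=m_+\xi_0$, where $\xi_0$ is its component in $V_{R,x_0}$. All singular values of ${\cal M}$ are at least $M_\chi$, so $\|m_+\xi_0\|\ge M_\chi\|\xi\|$. Summing over an orthonormal basis of the kernel, the block of $m_+$ acting on $V_{R,x_0}$ has squared norm at least $d_{R,b}M_\chi^2$.

If $d_{R,b}<0$, the same reasoning for $j<0$ applies to the block of $m_-$ acting on $V_{R,x_{-1}}$. Different pairs $(R,b)$ involve different blocks, and each block occurs $\dim R$ times. This gives the first inequality in Eq.~\eqref{count}.

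\emph{The anomaly conditions.} We have $n_{R,x}-n_{\bar R,-x}=d_{R,x-q/2}-d_{R,x+q/2}$. For any weights with $c_R=c_{\bar R}$ it follows that
\begin{equation}
\sum_{R,x}c_R\,x\,n_{R,x}=\frac12\sum_{R,x}c_R\,x\,(n_{R,x}-n_{\bar R,-x})=\frac q2\sum_{R,b}c_R\,d_{R,b}.
\end{equation}
The choices $c_R=\dim R$ and $c_R=\Tr_RT_3^2$ give the gravitational and the electroweak condition,
\begin{equation}
\sum_{R,b}d_{R,b}\dim R=0,\qquad k\equiv-\sum_{R,b}d_{R,b}\Tr_RT_3^2=\frac{2{\cal A}}q .
\label{anomalies}
\end{equation}

For integer isospin, $\Tr_RT_3^2$ is an even integer. For half-integer isospin, $2\Tr_RT_3^2$ is an integer, and the terms come in equal pairs $(R,b)$ and $(\bar R,-b)$. The only exception is $R=\bar R$ with $b=0$. There $R$ is pseudoreal, so the flavor mass matrix is antisymmetric. Being invertible, it has even dimension, and $d_{R,0}$ is even. Thus $k$ is a positive integer. The Cauchy--Schwarz inequality gives $24\sum_fX_f^2\ge(4{\cal A})^2=4k^2q^2$, which completes Eq.~\eqref{charge}.

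By the first condition in Eq.~\eqref{anomalies}, the positive and the negative indices each contribute $N/2$. Since $k\neq0$, some representation with nonzero isospin has a nonzero index. It contributes at least 3 to $N/2$ if its isospin is an integer, and by the pairing at least 4 otherwise. The second case must occur when $k$ is odd. This completes Eq.~\eqref{count}.

\section{MAJORANA DARK MATTER}
\label{sec:dm}

Let $g$ be the new gauge coupling and $h_2$ the radial mode of $S$. The interactions that we need are
\begin{equation}
{\cal L}\supset\frac{g_\chi}2\bar\chi\gamma^\mu\gamma^5\chi Z'_\mu-g\sum_fX_f\bar f\gamma^\mu fZ'_\mu-\frac{\lambda_\chi}2h_2\bar\chi\chi+\frac{M_{Z'}^2}{v}h_2Z'_\mu Z'^\mu ,
\end{equation}
with $M_{Z'}=qgv$ and $g_\chi=qg/2$, together with the portal $\lambda_{HS}|H|^2|S|^2$. We define
\begin{equation}
t=\frac{M_{Z'}^2}{4M_\chi^2},\qquad\kappa^2=\frac9{2q^2}\sum_fX_f^2 ,
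\end{equation}
so that $g_\chi^2=t\lambda_\chi^2$. The width of the $Z'$ into SM fermions is
\begin{equation}
\frac{\Gamma_{\rm SM}}{M_{Z'}}=\frac{g^2}{12\pi}\sum_fX_f^2=\frac{2\kappa^2t\lambda_\chi^2}{27\pi}.
\label{width}
\end{equation}
Baryon number has $\kappa=k$ and lepton number has $\kappa=\sqrt3\,k$. In general, Eq.~\eqref{charge} gives $\kappa\ge\sqrt3\,k/2$.

For the gauge coupling we keep the criterion of Ref.~\cite{source}, $qg\le\sqrt{2\pi}$. For the Yukawa matrices $Y_\pm=\sqrt2\,m_\pm/v$ we impose the tree-level unitarity condition $|a_0|\le1/2$ at high energy. As in Ref.~\cite{CFH}, we retain the terms quadratic in the Yukawa couplings.

Consider the $J=0$ states of charge $q$ made of two left-handed fermions or of two antifermions. The $s$-channel exchange of $S$ gives the constant amplitude $-(Y_+)_{ij}(Y_+)^*_{lm}$ for $\psi_i\psi_j\to\psi_l\psi_m$, and antifermion pairs enter in the same way through $Y_-^*$. Dividing by $16\pi$, with a factor $1/\sqrt2$ for each identical pair, we obtain a matrix of rank one with eigenvalue
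\begin{equation}
a_0=-\frac{\|Y_+\|^2+\|Y_-\|^2}{32\pi}=-\frac{\|m_+\|^2+\|m_-\|^2}{16\pi v^2}.
\label{a0}
\end{equation}
Crossed graphs occur only in $\psi\psi\to\bar\psi\bar\psi$, where they symmetrize $Y_+Y_-$ in its four flavor indices. Their expectation value in the eigenvector has the sign of Eq.~\eqref{a0} and is proportional to $\Tr(Y_+^\dagger Y_+Y_-^\dagger Y_-)\ge0$, so they can only strengthen the bound. Using Eq.~\eqref{count}, our two constraints are
\begin{equation}
\lambda_\chi^2\le\frac{8\pi}N,\qquad t\lambda_\chi^2\le\frac\pi2 .
\label{pert}
\end{equation}

Applied to $\chi$ alone, unitarity would give $\lambda_\chi^2\le8\pi$, which is weaker than the condition $\lambda_\chi^2<4\pi$ of Ref.~\cite{source}. The gain comes entirely from the other fermions that the anomaly requires.

\subsection{Relic Density}

We use the same physical setting as Ref.~\cite{source}: standard freeze-out in kinetic equilibrium, tree-level cross-sections with vacuum masses and Breit--Wigner propagators, and no coannihilation. We neglect SM masses and work at leading order in $1/x=T/M_\chi$. That is, we keep the $s$-wave terms and the full line shapes of the two $p$-wave poles~\cite{GG}, and drop the other velocity corrections. These are of relative order $3/x\sim10\%$ in the rate, or 5\% in the masses.

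The yield obeys
\begin{equation}
\frac{dY}{dx}=-\frac{\Lambda\langle\sigma v_{\rm rel}\rangle}{x^2}\left(Y^2-Y_{\rm eq}^2\right),\qquad\Lambda=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}M_\chi .
\end{equation}
It starts in equilibrium and $Y_{\rm eq}$ decreases, so $Y\ge Y_{\rm eq}$. Also $d(1/Y)/dx\le\Lambda\langle\sigma v_{\rm rel}\rangle/x^2$. For any $x_0$ we therefore have
\begin{equation}
\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_0)}+\frac{\Lambda\R}{x_0M_\chi^2},\qquad\R\equiv x_0M_\chi^2\int_{x_0}^\infty\frac{dx}{x^2}\langle\sigma v_{\rm rel}\rangle .
\end{equation}
No estimate of the freeze-out temperature is needed.

We choose $x_0=27$, $g_*=106.75$ and $M_{\rm Pl}=1.221\times10^{16}$ TeV, and measure masses in TeV. Then $Y_{\rm eq}(x_0)=7.15\times10^{-13}$ and $\Omega_{\rm DM}h^2=2.744\times10^{11}M_\chi Y_\infty$. The condition $\Omega_{\rm DM}h^2\le0.12$ implies
\begin{equation}
M_\chi(M_\chi-0.62)\le540\,\R,\qquad\text{or}\qquad M_\chi\le\bar M(\R)\equiv0.31+\sqrt{540\,\R+0.31^2}.
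\label{relic}
\end{equation}
It remains to bound $\R$.

\emph{The $s$-wave.} At threshold both particles have momentum $p$, and the spin singlet state gives $\bar v\,\Gamma u=\Tr[\Gamma(\slashed p+M_\chi)\gamma^5]/\sqrt2$ up to a phase. Its axial current is proportional to $p^\mu$, so annihilation into $f\bar f$ vanishes by current conservation. Parity forbids two scalars. The remaining channels are $Z'h_2$ and $Z'Z'$ (see also Ref.~\cite{BCL}). Let $p'$ and $\varepsilon$ be the momentum and polarization of a final $Z'$. Then $\sigma v_{\rm rel}=|\vec p\,'|\sum|{\cal T}|^2/128\pi M_\chi^3$, where ${\cal T}$ is the singlet amplitude, with a further factor $1/2$ for identical bosons.

For $Z'h_2$, each $\chi$ exchange graph is proportional to $p'\!\cdot\varepsilon=0$. In the $s$-channel graph the current reduces the propagator to $1/M_{Z'}^2$, leaving $|{\cal T}|=4\sqrt2\,g_\chi|p\cdot\varepsilon|/v$. Hence $\sum|{\cal T}|^2=8M_\chi^2|\vec p\,'|^2/v^4$, with $|\vec p\,'|\le M_\chi(1-t)$. Scalar mixing only divides this rate between two final states that obey the same inequality.

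For $Z'Z'$, two transverse polarization states contribute. In each, the two graphs are equal and have modulus $2\sqrt2\,g_\chi^2M_\chi|\vec p\,'|/(2M_\chi^2-M_{Z'}^2)$. Adding the channels,
\begin{equation}
(\sigma v_{\rm rel})_s\le\frac{\lambda_\chi^4}{16\pi M_\chi^2}f(t),\qquad f(t)=(1-t)^3+\frac{t^2(1-4t)^{3/2}}{(1-2t)^2}.
\label{swave}
\end{equation}
The first term is present for $t<1$ and the second for $t<1/4$. The second is at most $t^2$, so $f\le1$.

As a check, the largest couplings of Ref.~\cite{source} correspond to $\lambda_\chi^2=4\pi$ and $t=1/8$. Equations~\eqref{swave} and~\eqref{relic} then give $\R=2.14$ and $\bar M=34.3$ TeV, in agreement with Eq.~\eqref{old}.

\emph{The poles.} With $\beta^2=1-4M_\chi^2/s$, the widths into $\chi\chi$ are $g_\chi^2\sqrt s\,\beta^3/24\pi$ for the $Z'$ and $\lambda_\chi^2\sqrt s\,\beta^3/16\pi$ for $h_2$. Scalar mixing can only reduce the latter. The Breit--Wigner formula gives
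\begin{equation}
\sigma_p=\frac{\beta}{4v^2}\left(sD_{Z'}+2M_\chi^2D_{h_2}\right),\qquad D_r=\frac{B_rM_r\Gamma_r}{(s-M_r^2)^2+M_r^2\Gamma_r^2},
\end{equation}
where $B_r\le1$ is the branching ratio of the resonance $r$ into annihilation products.

Put $s=4M_\chi^2(1+\epsilon)$. Then $v_{\rm rel}\simeq2\sqrt\epsilon$, and the thermal weight is $2x^{3/2}\sqrt{\epsilon/\pi}\,e^{-x\epsilon}d\epsilon$. The integral over $x$ follows from $\int_{x_0}^\infty dx\,e^{-x\epsilon}/\sqrt{\pi x}=\erfc(\sqrt{x_0\epsilon})/\sqrt\epsilon$. With $u=x_0\epsilon$ we obtain
\begin{equation}
\R\le\R_0+\frac12\lambda_\chi^2K_{h_2},\qquad\R_0\equiv\lambda_\chi^2K_{Z'}+\frac{\lambda_\chi^4}{16\pi}f(t),
\label{master}
\end{equation}
where
\begin{equation}
K_r=\int_0^\infty du\,\phi(u)L_r(u),\qquad\phi(u)=u\,\erfc\sqrt u,\qquad L_r(u)=\frac{w_r}{(u-u_r)^2+w_r^2}.
\end{equation}
Here $u_r=x_0(M_r^2/4M_\chi^2-1)$ and $w_r=x_0M_r\Gamma_r/4M_\chi^2$. In particular, by Eq.~\eqref{width},
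\begin{equation}
u_{Z'}=27(t-1),\qquad w_{Z'}\ge\frac{2\kappa^2t^2\lambda_\chi^2}\pi .
\label{uw}
\end{equation}

The function $\phi$ has a single maximum, $\phi\simeq0.1657$ at $u\simeq0.71$, and
\begin{equation}
\int_0^\infty\phi\,du=\frac38,\qquad\int_0^\infty\phi^2du=\frac58-\frac{11}{6\pi}.
\end{equation}
Both integrals follow by parts. The second equals $4I_3/3\sqrt\pi$, where $I_n=\int_0^\infty z^{2n}e^{-z^2}\erfc z\,dz$ satisfies $I_0=\sqrt\pi/4$ and $I_n=(n-\frac12)I_{n-1}-(n-1)!/(2^{n+1}\sqrt\pi)$.

On the real line $\int L_r=\pi$, $\int L_r^2=\pi/2w_r$ and $L_r\le1/w_r$. H\"older's inequality then gives, for any position of the pole,
\begin{equation}
K_r\le\min\left\{0.521,\ \frac{0.2552}{\sqrt{w_r}},\ \frac3{8w_r}\right\}.
\label{K1}
\end{equation}
If $u_r<0$, at most half of $\int L_r^2$ lies at $u>0$, and $L_r\le1/2|u_r|$ there. In this case
\begin{equation}
K_r\le\min\left\{\frac{0.1805}{\sqrt{w_r}},\ \frac3{16|u_r|}\right\}.
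\label{K2}
\end{equation}

\subsection{Upper Bounds on the Masses}

We insert Eqs.~\eqref{pert} and~\eqref{uw} into these estimates, in four ranges of $t$.

\begin{itemize}
\item For $t\ge1$ the $s$-wave channels are closed, and Eq.~\eqref{K1} gives
\begin{equation}
\R_0\le\frac{\rho_\kappa}{t^{3/2}},\qquad\rho_\kappa=\min\left\{\frac{0.401}\kappa,\ \frac{0.590}{\kappa^2}\right\}.
\end{equation}

\item For $0.9\le t<1$ we have $f\le10^{-3}$, and the first entry of Eq.~\eqref{K2} gives
\begin{equation}
\R_0\le\frac{0.284}{\kappa t^{3/2}}+10^{-4}\le\frac{0.333}\kappa+10^{-4}.
\end{equation}

\item For $1/4\le t<0.9$ the second entry of Eq.~\eqref{K2} gives
\begin{equation}
\R_0\le\frac\pi{288\,t(1-t)}+\frac{4\pi}{N^2}(1-t)^3.
\end{equation}
Maximizing each term, $\R_0\le0.269$ for $N\ge6$ and $\R_0\le0.205$ for $N\ge8$. In both cases $t\R_0\le0.146$.

\item For $t<1/4$ we have $K_{Z'}\le1/108$, and
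\begin{equation}
\R_0\le\frac{2\pi}{27N}+\frac{4\pi}{N^2}.
\end{equation}
This is at most $0.388$ for $N\ge6$ and $0.226$ for $N\ge8$. In both cases $t\R_0\le0.097$.
\end{itemize}

The scalar term in Eq.~\eqref{master} is at most $c\lambda_\chi^2$. For $M_{h_2}\le M_\chi$, which holds at the endpoints of the earlier scans, Eq.~\eqref{K2} gives $c=1/216$. For arbitrary $M_{h_2}$ and $\lambda_{HS}$, Eq.~\eqref{K1} gives $c=0.261$. We add $c\min(8\pi/N,\pi/2t)$ in each range and take the largest result. This gives the bounds on $\R$ and $t\R$ in Table~\ref{tab:bounds}, and Eq.~\eqref{relic} gives the bound on $M_\chi$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Symmetry & $M_{h_2}$ & $\R$ & $t\R$ & $M_\chi$ & $M_{Z'}$ & Earlier $M_\chi$, $M_{Z'}$\\\hline\hline
$B$, any fermion content & $\le M_\chi$ & 0.409 & 0.409 & 15.2 & 30.4 & 34, 28~\cite{source}\\
$L$, $N\ge8$ & $\le M_\chi$ & 0.241 & 0.204 & 11.8 & 21.7 & 34, 21~\cite{lepton}\\
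any $X$, any fermion content & $\le M_\chi$ & 0.471 & 0.471 & 16.3 & 32.6 & \\\hline
$B$, $N\ge8$ & any & 1.046 & 0.811 & 24.1 & 42.5 & \\
any $X$, any fermion content & any & 1.482 & 0.874 & 28.7 & 44.1 & \\\hline
\end{tabular}
\caption{Upper bounds, with masses in TeV. The bounds on $M_{Z'}$ assume $M_\chi\ge2$ TeV. The earlier values refer to Models I and II at one value of $M_{h_2}$.}
\label{tab:bounds}
\end{table}

For the gauge boson, let $\tau$ be the bound on $t\R$ and put $M_*=\bar M(\tau)$. We show that $M_{Z'}\le2M_*$. If $t\le1$, multiplying Eq.~\eqref{relic} by $4t$ gives $M_{Z'}(M_{Z'}-1.24)\le2160\,\tau$, which is the claim.

If $t>1$, we use $t\R\le c\pi/2+\rho_\kappa/\sqrt t$, with $\kappa$ at its smallest allowed value. In every row of the table $\tau=c\pi/2+\rho_\kappa$ up to rounding. If $M_{Z'}$ exceeded $2M_*$, Eq.~\eqref{relic} would imply
\begin{equation}
M_{Z'}^2\le2160\left(\frac{c\pi}2+\rho_\kappa\frac{M_\chi}{M_*}\right)\frac{M_\chi}{M_\chi-0.62},\qquad2\le M_\chi\le M_* .
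\end{equation}
The right side is convex in $M_\chi$. It equals $4M_*^2$ at $M_\chi=M_*$, and in every row it is smaller at $M_\chi=2$. This contradicts $M_{Z'}>2M_*$.

In Models I and II the branch dominated by $Z_Bh_2$, which reached 34 TeV in Ref.~\cite{source}, now ends below 12 TeV. The heaviest DM lies on the $Z_B$ resonance instead.

The first two rows of Table~\ref{tab:bounds} are close to optimal. The endpoint $M_{Z_B}=28$ TeV found in Ref.~\cite{source} lies on the resonance, so it has $M_\chi\simeq14$ TeV and $\lambda_\chi^2\simeq\pi/2$. If the other seven Weyl fields have mass $1.3M_\chi$, Eq.~\eqref{a0} gives $|a_0|\simeq0.40$, and the point remains allowed. The same holds for the endpoint $M_{Z_L}=21$ TeV of Ref.~\cite{lepton}, with $M_\chi\simeq10.5$ TeV. None of these four bounds can therefore be lowered by much more than 10\%.

\subsection{The Scalar Resonance}

The restriction on $M_{h_2}$ in the first three rows is necessary. Start from the 28 TeV endpoint, where $w_{Z'}\simeq1$ and hence $K_{Z'}\lesssim0.26$. Move the scalar to $u_{h_2}=0.8$ and take $\lambda_{HS}=0.5$. The quark channel is unchanged, and
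\begin{equation}
\frac{\Gamma(h_2\to HH^\dagger)}{M_{h_2}}=\frac{\lambda_{HS}^2v^2}{8\pi M_{h_2}^2}\simeq1.6\times10^{-3},\qquad\frac{\Gamma(h_2\to\chi\chi)}{M_{h_2}}\simeq1.5\times10^{-4}.
\end{equation}
Thus $B_{h_2}\simeq0.9$ and $w_{h_2}\simeq0.05$.

Since $\phi\ge0.145$ for $0.4\le u\le1.2$, the scalar pole adds $\frac12B_{h_2}K_{h_2}\gtrsim0.9\times0.145\arctan8\simeq0.19$ to $\R/\lambda_\chi^2$. The integrated rate grows by a factor of at least 1.7. At fixed couplings the relic density scales as $M_\chi^2$, up to a logarithmic shift of the freeze-out point, so all masses can be raised by a factor of about 1.3. This gives $M_{Z_B}\simeq36$ TeV. Over the full parameter space of Ref.~\cite{source}, subject to Eq.~\eqref{pert}, the largest $Z_B$ mass therefore lies between about 36 and 43 TeV.

\section{GAMMA LINES}
\label{sec:lines}

The line cross-sections in these models were computed in Refs.~\cite{DFS,source,DFG} and evaluated for chosen spectra. Their limit for very heavy new fermions is fixed by the anomaly~\cite{IKR}. We now find their range over all spectra, for $M_\chi$ well above the electroweak scale. All rates below are short-distance rates. A light $h_2$ multiplies them by a common Sommerfeld factor~\cite{DFG}.

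\subsection{Final State Radiation and the $Z'$ Pole}

In Landau gauge the $Z'$ propagator is transverse, so it annihilates the $s$-wave current. The $s$-wave amplitude into SM particles then proceeds only through the Goldstone boson $a$ of $S$. This field does not couple to quarks or leptons. Tree-level final state radiation therefore has no $s$-wave part, even for massive quarks.

The width of the $Z'$ belongs to its transverse self-energy and does not enter this amplitude. The line formulas of Refs.~\cite{source,DFG} contain the factor
\begin{equation}
\frac{(4M_\chi^2-M_{Z'}^2)^2}{(4M_\chi^2-M_{Z'}^2)^2+M_{Z'}^2\Gamma_{Z'}^2},
\end{equation}
which arises when a fixed width is also inserted in the longitudinal propagator. It should be replaced by one. In particular, the lines do not vanish on the resonance.

\subsection{Bounds on the Line Flux}

In Models I--III each new Weyl field has charge $\epsilon_iq/2$ with $\epsilon_i=\pm1$, and a pseudoscalar coupling $\epsilon_iM_i/v$ to $a$. Up to an overall sign, the pseudoscalar triangle graph~\cite{SDGZ} at $s=4M_\chi^2$ gives the vertex
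\begin{equation}
\frac{\alpha}{8\pi}\frac av\left(\frac{C_W}{s_W^2}W^3_{\mu\nu}\tilde W^{3\mu\nu}+\frac{C_Y}{c_W^2}B_{\mu\nu}\tilde B^{\mu\nu}\right),
\end{equation}
where $s_W$ and $c_W$ are the sine and cosine of the weak angle, and
\begin{equation}
C_W=-\sum_i\epsilon_iT_{3i}^2F_i,\qquad C_Y=-\sum_i\epsilon_iY_i^2F_i,\qquad F_i=\frac{M_i^2}{M_\chi^2}\arcsin^2\frac{M_\chi}{M_i}.
\end{equation}
Here $Y_i$ is the hypercharge. Since $\arcsin z/z$ increases on $[0,1]$, we have $1\le F_i\le\pi^2/4$.

A vertex $\frac14g_{a}\,aF\tilde F$ has squared amplitude $g_a^2s^2/2$, and the spin-averaged DM vertex gives $\lambda_\chi^2s/2$. With the massless propagator this yields $\sigma v_{\rm rel}=\lambda_\chi^2g_a^2/64\pi$. Rotating to the photon and the $Z$,
\begin{align}
(\sigma v_{\rm rel})_{\gamma\gamma}&=\frac{\alpha^2M_\chi^2}{256\pi^3v^4}(C_W+C_Y)^2,\\
(\sigma v_{\rm rel})_{\gamma Z}&=\frac{\alpha^2M_\chi^2}{128\pi^3v^4}\left(\frac{c_W}{s_W}C_W-\frac{s_W}{c_W}C_Y\right)^2 .
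\end{align}

At TeV masses a telescope does not resolve the two lines, and it measures $\Sigma_\gamma=2(\sigma v_{\rm rel})_{\gamma\gamma}+(\sigma v_{\rm rel})_{\gamma Z}$. The cross terms cancel in this sum. For an astrophysical factor $J_{\rm ann}$ the flux is
\begin{equation}
\Phi_\gamma=\frac{J_{\rm ann}\Sigma_\gamma}{8\pi M_\chi^2}=\frac{\alpha^2J_{\rm ann}}{1024\pi^4}\frac{\cal C}{v^4},\qquad{\cal C}=\frac{C_W^2}{s_W^2}+\frac{C_Y^2}{c_W^2}.
\label{flux}
\end{equation}
It does not depend on $g$ or $M_{Z'}$, and the fermion masses enter only through ${\cal C}$.

The function ${\cal C}$ is convex in the two form factors of each model, so its maximum lies at a corner of $[1,\pi^2/4]^2$. With $C_W$ and $C_Y$ as given in Table~\ref{tab:lines}, the minima are found as follows.

\begin{itemize}
\item Model I: for $F_\Psi\le2$ we have ${\cal C}\ge F_\Psi^2/s_W^2+(2-F_\Psi)^2/c_W^2$, which increases for $F_\Psi\ge1$. For $F_\Psi>2$ we have ${\cal C}>4/s_W^2$. The minimum is $1/s_W^2c_W^2$, at $F_\Psi=F_\eta=1$.

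\item Model II: the Cauchy--Schwarz inequality gives ${\cal C}\ge(C_W-C_Y)^2=4F_\Sigma^2\ge4$, with equality at $F_\Sigma=1$ and $F_\Psi=2c_W^2$.

\item Model III: ${\cal C}$ increases in both form factors, and its minimum is $4/s_W^2c_W^2$.
\end{itemize}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
Model & $C_W$ & $C_Y$ & ${\cal C}_{\min}$ & ${\cal C}_{\max}$ & Bound on $\Sigma_\gamma\,(M_\chi/{\rm TeV})^2$ [cm$^3$/s]\\\hline\hline
I & $F_\Psi$ & $F_\Psi-2F_\eta$ & 5.63 & 34.3 & $6.1\times10^{-29}$\\
II & $2F_\Sigma-F_\Psi$ & $-F_\Psi$ & 4 & 68.3 & $1.2\times10^{-28}$\\
III & $2F_\Sigma$ & $-2F_\eta$ & 22.5 & 137 & $4.3\times10^{-28}$\\\hline
\end{tabular}
\caption{Range of the line coefficient over all fermion masses, for $s_W^2=0.231$ and $\alpha=1/128$.}
\label{tab:lines}
\end{table}

The $\gamma\gamma$ line can vanish, but the sum of the two lines cannot. Given $J_{\rm ann}$ and the Sommerfeld factor, a measured flux fixes $v$ to within a factor $({\cal C}_{\max}/{\cal C}_{\min})^{1/4}$. This factor is $\pi/2$ in Models I and III, and about 2 in Model II. Finally, Eq.~\eqref{pert} gives
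\begin{equation}
\Sigma_\gamma\le\frac{\alpha^2\,{\cal C}_{\max}}{2\pi N^2M_\chi^2},
\end{equation}
which is the last column of Table~\ref{tab:lines}.

\section{SUMMARY}
\label{sec:sum}

We have shown that anomaly cancellation limits the mass of the Majorana DM particle it predicts. At least six Weyl fermions share the unitarity limit on the Yukawa couplings, and the $Z'$ has a minimum width relative to its coupling to the DM. For a new Higgs boson lighter than the DM, the limit on $M_\chi$ falls from 34 TeV to 15 TeV for baryon number and to 12 TeV for the lepton number models with $N\ge8$. It is 16 TeV for the whole class of Section~\ref{sec:anom}, and 29 TeV with no condition on the scalar mass. The fermions that cancel the anomaly also confine the one-loop line flux to a finite range set by $v$.

We have not lowered the 28 TeV limit on $M_{Z_B}$, because its endpoint satisfies the new constraint. For a light scalar we have instead extended it, as 30 TeV, to every fermion content. When the scalar is also resonant that limit fails, and the maximum in Models I and II lies between about 36 and 43 TeV.

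Like the limits they replace, these are tree-level results for an unmixed singlet. They do not include coannihilation, or the Sommerfeld and bound state effects that a very light scalar produces at freeze-out~\cite{Biondini}. Either can raise the allowed masses.

\end{document}
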